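\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
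\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Special values of Goss $L$-series in arbitrary rank]{Special values of Goss $L$-series attached to Drinfeld modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Drinfeld module $\phi$ of rank $r$ over $\FF_q(\theta)$ and every $n\geq 1$, we give a closed formula for the Goss $L$-value $L(M_\phi,n+1)$ in terms of polylogarithms. We then extend the formula of Anderson and Thakur for Carlitz zeta values to all ranks: an explicit multiple of $L(M_\phi,n+1)$ is an $r\times r$ determinant of integral combinations of polylogarithms. If $q>2$ and $\phi$ has good reduction everywhere, the multiplier is the product $\Gamma_n\Gamma_{n+1}^{r-1}$ of Carlitz factorials. We also find all $n$ for which the formula that Gezmi\c{s} proved for $2n+1\leq q$ is true.
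\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Motivation}
Over a number field, the value of a motivic $L$-function at a large integer is expected to be a rational multiple of a regulator. For Dedekind zeta functions and elliptic curves, Zagier's conjecture and its variants predict that this regulator is a determinant of combinations of polylogarithms. We prove a statement of this kind, with an explicit rational factor, for the $L$-series which Goss attached to Drinfeld modules \cite[Ch.~8]{Goss}.

\subsection{Drinfeld $A$-modules and $L$-series}
Let $q$ be a power of a prime $p$, and put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$. A prime is a monic irreducible element of $A$. We write
\[
\theta_i=\theta^{q^i},\qquad L_i=\prod_{j=1}^i(\theta-\theta_j),\qquad
\Gamma_{n+1}=\prod_{i\geq1}(\theta_i-\theta)^{\lfloor n/q^i\rfloor},
\]
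so that $\Gamma_{n+1}$ is the Carlitz factorial of $n$.

Let $\phi_\theta=\theta+a_1\tau+\dots+a_r\tau^r$ be a Drinfeld $A$-module of rank $r$ over $K$. On column vectors, $\tau$ acts on its $t$-motive $M_\phi=K[t]^r$ through the matrix
\[
\Phi_\phi=\begin{pmatrix}0&\cdots&0&(t-\theta)/a_r\\ 1&&&-a_1/a_r\\ &\ddots&&\vdots\\ &&1&-a_{r-1}/a_r\end{pmatrix}.
\]
Let $U$ be the set of primes at which some $a_i$ has a pole or $a_r$ has a zero. The Goss $L$-value $L(M_\phi,s)\in K_\infty$ is the Euler product over the primes outside $U$ (see \S2.1). The set $U$ is empty exactly when all $a_i\in A$ and $a_r\in\FF_q^\times$.

For the Carlitz module $C$, Anderson and Thakur \cite[\S3.7--3.8]{AT} showed for every $n\geq1$ that
\begin{equation}\label{E:AT0}
\Gamma_nL(M_C,n+1)=\sum_jb_j\log_n(\theta^j),\qquad \log_n(y)=\sum_{i\geq0}\frac{y^{q^i}}{L_i^n},
\end{equation}
for finitely many $b_j\in A$. Angl\`es, Pellarin and Tavares Ribeiro \cite{APT} obtained a related formula for Pellarin's $L$-series.

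In higher rank, the value at $1$ is governed by Taelman's class formula \cite{Tae12}; see also \cite{CEP}. The class formulas of \cite{Fang,CGL} express the later values through regulators of modules of units. Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} reduced such regulators to $r\times r$ determinants of logarithms, at unspecified points and up to an unspecified factor in $K^\times$. This was enough for Gezmi\c{s} and Namoijam \cite{GN2} to prove transcendence.

Explicit formulas have been known only for constant coefficients $a_i\in\FF_q$ and small $n$. Gezmi\c{s} \cite[Thm.~1.1]{Gez} computed $L(M_\phi,n+1)$ for $r=2$ and $2n+1\leq q$. He raised the problems of allowing larger $n$ and non-constant coefficients \cite[Rem.~1.2]{Gez}. Recently Gezmi\c{s} and Green \cite[Thm.~1.11]{GG} treated the dual $L$-series in any rank, for constant coefficients and $n\leq q-1$.

\subsection{The Main Results}
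We remove the restrictions on $n$ and on the coefficients. Choose a monic $\ff\in A$, all of whose prime factors lie in $U$, such that the entries of $\ff^{q-1}\Phi_\phi$ lie in $A[t]$ and are divisible by every prime in $U$. Thus $\ff=1$ if $U=\emptyset$. Let
\[
\Phi(X)\in\Mat_r(A[X])
\]
be obtained from $\ff^{q-1}\Phi_\phi$ by the substitution $(\theta,t)\mapsto(X,\theta)$. Degrees of matrices and vectors will refer to $X$. Put
\[
\Phi_{[i]}(X)=\Phi(X)\Phi(X^q)\cdots\Phi(X^{q^{i-1}}),\qquad \Pi_i=\Phi_{[i]}(\theta^q),
\]
and use the subscript $[i]$ in the same way for other matrices. The polylogarithm of $\phi$ is the matrix valued series
\[
\Li_{n+1}(y)=\sum_{i\geq0}\frac{\Pi_i}{L_i^{n+1}}\,y^{q^i}.
\]
It converges at $y=\theta^{qj}$ for every integer $j$ with
\begin{equation}\label{E:small}
(q-1)j+\deg\Phi\leq n.
\end{equation}
For $\phi=C$ it equals $\log_n(y)$. Throughout, $n\geq1$ has the base $q$ expansion $n=\sum_{i<m}n_iq^i$ with $n_{m-1}\neq0$.

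Our first result (proved more generally as Theorem \ref{T:general}) extends \eqref{E:AT0} to all Drinfeld modules.

\begin{theorem}\label{T:1}
Let $\phi$ be a Drinfeld $A$-module of rank $r$ over $K$, let $n\geq1$, and put
\[
\Delta=\begin{cases}
\Gamma_n\Gamma_{n+1}^{r-1}&\text{if $U=\emptyset$ and $q>2$,}\\
L_1\Gamma_n\Gamma_{n+1}^{r-1}&\text{if $U=\emptyset$ and $q=2$,}\\
\Gamma_{n+1}^r\det\Pi_{m-1}&\text{if $U\neq\emptyset$.}
\end{cases}
\]
There are finitely many $B_j\in\Mat_r(A)$, indexed by integers satisfying \eqref{E:small}, such that
\[
\Delta\cdot L(M_\phi,n+1)=\det\Big(\sum_j\Li_{n+1}(\theta^{qj})B_j\Big).
\]
Only the indices $0\leq j\leq n/q$ are needed if
\begin{equation}\label{E:deg}
\deg\Phi\leq n-(q-1)\lfloor n/q\rfloor.
\end{equation}
\end{theorem}

Condition \eqref{E:deg} holds for all $n$ when the coefficients are constant, and for all $n\geq q\deg\Phi$ in general. Theorem \ref{T:1} rests on the following closed formula (see Theorem \ref{T:closed}).

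\begin{theorem}\label{T:2}
Let $\phi$ and $n\geq1$ be arbitrary. Put $x=\theta_m$ and
\[
P(X)=\Phi(X)\prod_{i=0}^{m-1}(\theta_i-X)^{q-1-n_i}=\sum_{l}P_lX^l,
\]
with $P_l=0$ for $l<0$. Let $k\geq1$ satisfy $(q-1)k\geq\deg P$, and set
\[
A_{i,j}=(x\delta_{i,j}-\delta_{i+1,j})\Id_r-P_{qj-i},\qquad
\lambda_j=\sum_{i\geq0}\frac{P_{[i]}(x)}{L_i^{q^m}}\,x^{-jq^i}\quad(j\geq k).
\]
Then
\[
L(M_\phi,n+1)=\det\begin{pmatrix}
A_{1,1}&\cdots&A_{1,k}\\ \vdots&&\vdots\\ A_{k-1,1}&\cdots&A_{k-1,k}\\[2pt]
\sum_{i=k}^{qk}\lambda_iA_{i,1}&\cdots&\sum_{i=k}^{qk}\lambda_iA_{i,k}
\end{pmatrix}.
\]
\end{theorem}

Each $\lambda_j$ is an explicit combination of values of $\Li_{n+1}$, by \eqref{E:liG} below. For fixed $\phi$ one can take $k=O(\log n)$. For small $n$ the formula simplifies.

\begin{theorem}\label{T:3}
\begin{itemize}
\item[(i)] Suppose that $n<q^2$ and that \eqref{E:deg} holds. Put $\Psi=(\theta-X)^{-n-1}\Phi$, and let $T=\sum_jT_jX^j$ be the Taylor polynomial of order $\lfloor n/q\rfloor$ of $\Psi(X)\Psi(\theta^q)^{-1}$ at $X=\theta^q$. Then
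\[
L(M_\phi,n+1)=\det\Big(\sum_j\Li_{n+1}(\theta^{qj})T_j\Big).
\]
In particular, if $\deg\Phi\leq n\leq q-1$, then
\begin{equation}\label{E:simple}
L(M_\phi,n+1)=\det\Li_{n+1}(1).
\end{equation}
\item[(ii)] Suppose that $r\geq2$ and that all $a_i\in\FF_q$. Then \eqref{E:simple} holds if and only if $n\leq q-1$ or $(n,r,a_1)=(q,2,0)$. In every other case the quotient of its two sides is transcendental over $K$.
\end{itemize}
\end{theorem}

For $r=2$ and constant coefficients, \eqref{E:simple} is the formula of \cite[Thm.~1.1]{Gez} (Remark \ref{R:Gez}). So part (ii) gives the exact range of that formula. The case of constant coefficients and $n\leq q-1$ is the counterpart for $M_\phi$ of the result in \cite{GG}.

The proofs proceed as follows.
\begin{itemize}
\item[(I)] In \S2 we recall the trace formula and the Anderson--Thakur polynomials.
\item[(II)] In \S3 we reduce the infinite determinant in the trace formula to a finite one. The use of a variable $z$ comes from the theory of Stark units \cite{AR}, and the passage from the exponent $n+1$ to $q^m$ comes from \cite{APT}.
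\item[(III)] In \S4 we construct, at each prime, a local solution with controlled denominator. The flatness condition used there is a concrete form of the subspace of the Lie algebra introduced in \cite{ANT}.
\item[(IV)] In \S5 we compare the local and global solutions to prove Theorem \ref{T:1}. We then prove Theorem \ref{T:3}, using an algebraic independence theorem of \cite{GN1} for the converse in (ii).
\end{itemize}

\begin{remark}
We prove Theorems \ref{T:1} and \ref{T:2} for general matrices $\Phi$, so they apply to every effective $t$-motive over $K$. For instance, if $U=\emptyset$ and $q>2$, the multiplier for the dual value $L(M_\phi^\vee,n)$ is $\Gamma_n^{r-1}\Gamma_{n+1}$. As in \eqref{E:AT0}, the multiplier need not be the smallest possible for a given $n$. We do not know whether the factor $L_1$ for $q=2$ is ever needed.
\end{remark}

\section{Preliminaries}
\subsection{Euler products and the trace formula}
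For a function $f$ of $X$ we write $f^{(i)}=f(X^{q^i})$ and $\tau f=f^{(1)}$. The operator $\tau$ is linear over the coefficients. Let $\alpha_v\in\overline{\FF}_q$ be a root of the prime $v$. From now on $\Phi\in\Mat_r(A[X])$ is any matrix such that
\begin{equation}\label{E:inv}
\det\Phi(\theta_i)\neq0\quad\text{for all }i\geq1,
\end{equation}
and we put
\[
L(\Phi,s;z)=\prod_v\det\big(1-z^{\deg v}v^{-s}\Phi_{[\deg v]}(\alpha_v)\big)^{-1}\in K[[z]].
\]

The matrix attached to $\phi$ in \S1.3 satisfies \eqref{E:inv}, since its determinant is $\theta-X$ times a nonzero element of $\FF_q[X]$. The Euler factor of $M_\phi$ at $v\notin U$ is given by the action of $\tau^{\deg v}$ on the reduction of $M_\phi$ (see \cite[\S2]{Tae09}). Moreover $\ff(\alpha_v)^{q^{\deg v}-1}=1$ for $v\notin U$, while $\Phi(\alpha_v)=0$ for $v\in U$. Hence
\begin{equation}\label{E:LM}
L(M_\phi,s)=L(\Phi,s;1)\qquad(s\geq2).
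\end{equation}
Here the product converges to a nonzero value for $|z|\leq1$, because the entries of $\Phi$ have degree at most one in $\theta$.

Let $E_{a,b}$ be the module of vectors $\sum_{j=a}^bc_jX^{-j}$ of length $r$, over the coefficient ring at hand. Let $\pr_N$ be the projection onto $E_{1,N}$ which discards all other powers of $X$. The next lemma is the trace formula of \cite{TW,And}, which is also the basis of the algorithm in \cite{CG}. We include Dwork's argument.

\begin{lemma}\label{L:trace}
Let $R$ be a commutative $\FF_q$-algebra, $\Xi\in\Mat_r(R[X])$ and $N\geq\deg\Xi$. Then
\[
\prod_v\det\big(1-z^{\deg v}\Xi_{[\deg v]}(\alpha_v)\big)^{-1}=\det(1-z\pr_N\Xi\tau\mid E_{1,N}).
\]
\end{lemma}

\begin{proof}
Regard the coefficients of $\Xi$ as indeterminates over the Witt ring of $\overline{\FF}_q$, and put $S=\pr_N\Xi\tau$. For $j>N$ the operator $\Xi\tau$ strictly lowers the degree of $X^{-j}$. So $\Tr S^d$ is the sum over $j\geq1$ of the coefficients of $X^{(q^d-1)j}$ in $\Tr\Xi_{[d]}$. Summing over the Teichm\"uller lifts of $\FF_{q^d}$ gives
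\[
\sum_{\alpha^{q^d}=\alpha}\Tr\Xi_{[d]}(\alpha)=(q^d-1)\Tr S^d+q^d\Tr\Xi(0)^d.
\]
The lifted Euler product therefore equals
\[
\frac{\det(1-zS)}{\det(1-qzS)\det(1-qz\Xi(0))}.
\]
Now reduce modulo $p$ and specialize the coefficients.
\end{proof}

\subsection{Matrices over $A[z]$}
Finitely generated projective modules over $A[z]=\FF_q[\theta,z]$ are free by Seshadri's theorem \cite{Ses}. Freeness results of this kind are also used for modules of units in \cite{CGL}.

\begin{lemma}\label{L:minors}
\begin{itemize}
\item[(i)] Let $f$ be a matrix of rank $r$ over $A[z]$ with $r$ columns and possibly infinitely many rows. Suppose that $\mu\in K(z)^\times$ multiplies all $r\times r$ minors of $f$ into $A[z]$. Then $fC$ has entries in $A[z]$ for some $C\in\GL_r(K(z))$ with $\det C=\mu$.
\item[(ii)] Let $S\in\Mat_{(N-r)\times N}(A[z])$ have rank $N-r$. There is a matrix $F\in\Mat_{N\times r}(A[z])$ with $SF=0$ and $\det\binom{S}{Z}=\det(ZF)$ identically in the $r\times N$ matrix $Z$.
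\end{itemize}
\end{lemma}

\begin{proof}
(i) The vectors $c\in K(z)^r$ for which $fc$ has entries in $A[z]$ form the dual of the row module of $f$. This dual is reflexive over a regular ring of dimension two, so it is projective and hence free. Let the columns of $C_0$ be a basis. At each prime of height one, the rows of $fC_0$ generate the free module of rank $r$. Thus the minors of $fC_0$ are coprime, and $\mu/\det C_0\in A[z]$. Multiply one column of $C_0$ by this element.

(ii) Such a matrix exists over $K(z)$, and up to sign its maximal minors are those of $S$. Clear denominators and apply (i).
\end{proof}

\subsection{Anderson--Thakur polynomials}
Put $g_i(X)=\prod_{j=0}^{i-1}(\theta_i-X^{q^j})$, and define $H_n(X)$ for $n\geq0$ by
\[
\sum_{n\geq0}\frac{H_n(X)}{\Gamma_{n+1}}y^n=\Big(1-\sum_{i\geq0}\frac{g_i(X)}{g_i(\theta)}y^{q^i}\Big)^{-1}.
\]
The polynomials of \cite[\S3.7]{AT} are the $H_n(X^q)$. It is proved there that $H_n\in A[X]$ and that
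\begin{equation}\label{E:AT}
\frac{H_n(\theta_{i+1})}{L_i^{n+1}}=\Gamma_{n+1}\sum_{a\text{ monic},\ \deg a=i}\frac1{a^{n+1}}\qquad(i\geq0).
\end{equation}
In particular $H_n(\theta_1)=\Gamma_{n+1}$.

\begin{lemma}\label{L:div}
We have $\deg H_n\leq n/(q-1)$, and the coefficient of $X^i$ in $H_n$ is divisible by $\theta^{\lfloor(n-(q-1)i)/q\rfloor}$.
\end{lemma}

\begin{proof}
The polynomial $H_n$ is the sum of the terms
\[
\Gamma_{n+1}\binom{e}{k_0,k_1,\dots}\prod_l\Big(\frac{g_l(X)}{g_l(\theta)}\Big)^{k_l},\qquad \sum_l k_lq^l=n,\quad e=\sum_l k_l.
\]
Put $d=(n-e)/(q-1)$. Then $\prod g_l(X)^{k_l}$ has degree $d$ and lies in $(\theta,X)^d$, and $\ord_\theta\prod g_l(\theta)^{k_l}=d$.

Let $\ell$ denote the sum of the digits in base $q$. If the multinomial coefficient is nonzero modulo $p$, there are no carries in $\sum k_l$, so $\ell(e)=\sum\ell(k_l)\geq\ell(n)$. Hence
\[
\ord_\theta\Gamma_{n+1}-d=\frac{e-\ell(n)}{q-1}\geq\frac{e-\ell(e)}{q-1}\geq\lfloor e/q\rfloor.
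\]
For $i\leq d$, the coefficient of $X^i$ in this term thus has order at least $\lfloor e/q\rfloor+d-i\geq\lfloor(n-(q-1)i)/q\rfloor$.
\end{proof}

\section{The analysis of the determinant}
\subsection{Reduction to a finite determinant}
In this subsection, $P\in\Mat_r(A[X])$ and $x\in A\setminus\FF_q$ are arbitrary, and $e,k\geq1$ satisfy $\deg P<e+(q-1)k$. Put $g=(x-X)^e$ and consider the operators
\[
\cA=g-zP\tau,\qquad \Lambda=\sum_{i\geq0}z^i\Lambda_i,\qquad\Lambda_i=(P\tau g^{-1})^i.
\]
They satisfy $\Lambda\cA=g$. If $h$ is a vector of Laurent polynomials, then $\Lambda_i(h)$ is regular at $x$. So $\Lambda(h)$ has an image in $\cJ[[z]]$, where $\cJ=(K_\infty[X]/(g))^r$. Let $[h]_{\leq-k}$ be the part of $h$ of degree at most $-k$. Let $D(z)$ be the determinant, in fixed bases over $K_\infty$, of the map
\[
\begin{aligned}
E_{1,k+e-1}[[z]]&\longrightarrow(E_{1,k-1}\oplus\cJ)[[z]],\\
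f&\longmapsto\big(\pr_{k-1}\cA f,\ \Lambda([\cA f]_{\leq-k})\big).
\end{aligned}
\]

\begin{proposition}\label{P:det}
We have $D(0)\neq0$ and
\[
\prod_v\det\big(1-z^{\deg v}v(x)^{-e}P_{[\deg v]}(\alpha_v)\big)^{-1}=\frac{D(z)}{D(0)}.
\]
\end{proposition}

\begin{proof}
The left side is the Euler product of $\Xi=P/g^{(1)}$, a power series in $X$ whose coefficients tend to $0$. After rescaling $z$ we may assume that they lie in $\FF_q[[1/\theta]]$, and apply Lemma \ref{L:trace} modulo powers of $1/\theta$. On $E_{1,N}$ we have
\[
(1-z\pr_N\Xi\tau)\circ\pr_Ng=\pr_N\cA=:\cA_N.
\]
So the Euler product is the coefficientwise limit of $\det\cA_N/\det(\cA_N|_{z=0})$.

Let $N\geq q(k+e)$, $E'=E_{k+e,N}$ and $E''=E_{N-e+1,N}$. For $j\geq k$, the term of highest degree in $\cA(X^{-j}\Id_r)$ is $(-1)^eX^{e-j}\Id_r$. Therefore
\[
E_{k,N}[z]=\cA_NE'[z]\oplus E''[z],
\]
and the corresponding change of basis has determinant $\pm1$. Define a map $\Lambda^N:E_{k,N}[z]\to\cJ[z]$ to be zero on the first summand and reduction modulo $g$ on the second, where it is bijective. Define $D_N(z)$ like $D(z)$, with $\Lambda^N$ in place of $\Lambda$. Then $\det\cA_N$ is a nonzero constant multiple of $D_N(z)$. At $z=0$ both $\Lambda$ and $\Lambda^N$ are reduction modulo $g$, so $D(0)=D_N(0)\neq0$.

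Write $\Lambda-\Lambda^N=\sum_{i}z^i\varepsilon_i$ on $E_{k,N}$, so that $\varepsilon_0=0$. It remains to show that $\varepsilon_i\to0$ as $N\to\infty$. Fix a norm on $\cJ$ and put $\|\sum c_jX^j\|=\max|c_j||x|^j$. Implied constants below may depend on $i$, but not on $j$ or $N$. We have $\|\Lambda_i(X^{-j}\Id_r)\|\ll|x|^{-jq^i}$ for $j\geq1$.

By division with remainder, any $h\in E_{k,N}$ is $gf+c$ with $f\in E'$, $c\in E''$ and $\|gf\|,\|c\|\leq\|h\|$. Since $\Lambda\cA f$ and $\Lambda^N\cA_Nf$ vanish in $\cJ[[z]]$, we get for $i\geq1$
\[
\varepsilon_i(h)=\Lambda_i(c)+\varepsilon_{i-1}(\pr_NP\tau f)+\Lambda_{i-1}\big((1-\pr_N)P\tau f\big).
\]
Only the terms $X^{-j}$ of $f$ with $qj>N$ contribute to the last summand. So the operator norms satisfy
\[
\|\varepsilon_i\|\ll\max\big(\|\varepsilon_{i-1}\|,\ |x|^{-(q-1)N/q}\big),
\]
and induction on $i$ finishes the proof.
\end{proof}

\subsection{The closed formula}
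For the rest of the paper put
\[
s=n+1,\qquad s_i=\lceil s/q^i\rceil=\lfloor n/q^i\rfloor+1,\qquad \Psi=(\theta-X)^{-s}\Phi.
\]
Then $s_m=1$ and $qs_{i+1}-s_i=q-1-n_i$. We take $P$, $x$ and $k$ as in Theorem \ref{T:2}, and $e=1$, so that $g=x-X$. Let $A_{i,j}(z)$ be obtained from $A_{i,j}$ by replacing $P$ with $zP$. Let $\lambda_j(z)$ be obtained from $\lambda_j$ by multiplying the $i$-th term by $z^i$. For $j\geq k$ the series $\lambda_j(z)$ is entire, since $\deg P\leq(q-1)k$.

\begin{theorem}\label{T:closed}
The series $L(\Phi,s;z)$ is the determinant in Theorem \ref{T:2}, formed with $A_{i,j}(z)$ and $\lambda_i(z)$. In particular it is entire, and Theorem \ref{T:2} holds.
\end{theorem}

\begin{proof}
The product of $\theta_i-\alpha$ over the roots $\alpha$ of $v$ is $v^{q^i}$, and $\sum_{i<m}(q-1-n_i)q^i-q^m=-s$. So the Euler product in Proposition \ref{P:det} is $L(\Phi,s;z)$. The coefficient of $X^{-i}$ in $\cA(X^{-j}\Id_r)$ is $A_{i,j}(z)$, and $\Lambda(X^{-i}\Id_r)(x)=\lambda_i(z)$. Hence $D(z)$ is the stated determinant. At $z=0$ the matrix is triangular with diagonal blocks $x\Id_r,\dots,x\Id_r,x^{1-k}\Id_r$, so $D(0)=1$. Theorem \ref{T:2} follows by \eqref{E:LM}.
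\end{proof}

Apply Lemma \ref{L:minors}(ii) to the first $k-1$ block rows. We obtain a matrix $F=\sum_{j=1}^kF_jX^{-j}$ with $F_j\in\Mat_r(A[z])$ such that
\[
\cA F=\xi-\eta,\qquad \xi\in X^{-k}\Mat_r(A[X^{-1},z]),\quad\eta\in\Mat_r(A[X,z]),
\]
and
\begin{equation}\label{E:unit}
L(\Phi,s;z)=\det\Lambda(\xi)(x)=\det\Lambda(\eta)(x).
\end{equation}

\subsection{Passage to polylogarithms}
Define
\[
\cL(h)=\sum_{i\geq0}(z\Psi\tau)^ih,\qquad
\li(h)=\cL(h)(\theta_1)=\sum_{i\geq0}z^i\frac{\Pi_i}{L_i^s}h(\theta_{i+1}).
\]
Call a Laurent polynomial \emph{small} if all its exponents $j$ satisfy \eqref{E:small}. If $h=\sum_jB_jX^j$ is small, then $\deg(\Psi\tau)^ih\to-\infty$ and $\li(h)$ is entire. Its value at $z=1$ is $\sum_j\Li_s(\theta^{qj})B_j$.

Put $G=\prod_{i=1}^{m-1}(\theta_i-X)^{s_i}$. From $qs_{i+1}-s_i=q-1-n_i$ we get
\begin{equation}\label{E:gauge}
\Psi\cdot(Gg)^{(1)}=GP,\qquad\text{hence}\qquad\cL(Gh)=G\Lambda(h).
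\end{equation}
Comparing degrees in the first identity shows that $GX^{-k}$ is small, and so $G\xi$ is small. Since $G$ vanishes at $\theta_1,\dots,\theta_{m-1}$, we have
\begin{equation}\label{E:liG}
\li(Gh)=z^{m-1}\frac{G(x)}{L_{m-1}^s}\,\Pi_{m-1}\,\Lambda(h)(x).
\end{equation}
Put $\Delta_0=\det(G(x)L_{m-1}^{-s}\Pi_{m-1})\in K^\times$. Then \eqref{E:unit} becomes
\begin{equation}\label{E:global}
\det\li(G\xi)=\det\li(G\eta)=z^{r(m-1)}\Delta_0L(\Phi,s;z).
\end{equation}
To prove Theorem \ref{T:1} we must replace $\Delta_0$ by $\Delta$.

\section{Flat vectors and Carlitz factorials}
Fix a prime $v$, with completions $A_v\subset K_v$. Put
\[
R_v=\varprojlim_N A_v[X]/(v(X)^N)=\prod_{v(\zeta)=0}A_v[[X-\zeta]].
\]
This ring is stable under $\tau$, and its elements have Taylor expansions at every $\theta_i$.

\subsection{Flat vectors}
\begin{definition}
Let $i\geq1$. A vector or matrix $h$ is \emph{flat at $\theta_i$} if $\Psi_{[m]}^{-1}h$ is congruent to a constant modulo $(X-\theta_i)^{s_i}$. It is \emph{flat} if this holds for all $i\geq1$.
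\end{definition}

The definition makes sense by \eqref{E:inv}. A function of $X^{q^m}$ is constant modulo $(X-\theta_i)^{s_i}$, so $m$ may be replaced by any larger integer. Since $s_{i+1}=\lceil s_i/q\rceil$, it follows that
\begin{equation}\label{E:shift}
h\text{ is flat at }\theta_{i+1}\iff\Psi\tau h\text{ is flat at }\theta_i.
\end{equation}
The condition is empty for $i\geq m$, so every multiple of $G$ is flat.

\begin{lemma}\label{L:ATflat}
Let $a,i\geq1$ and $q^M\geq a$. The polynomial
\[
H_{a-1}(X)\prod_{j=0}^{M-1}(\theta-X^{q^j})^a,
\]
minus its value at $\theta_i$, vanishes at $\theta_i$ to order greater than $a/q^i$.
\end{lemma}

\begin{proof}
The assertion does not depend on $M$, and it is trivial for $a=1$. By \eqref{E:AT}, $H_{pa-1}$ is a constant multiple of $H_{a-1}^p$. So we may assume that $a=s\geq2$ is prime to $p$. Then $s_i>s/q^i$, and it suffices to show that $H_n$ is flat for $r=1$ and $\Phi=1$.

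By \eqref{E:AT} and \eqref{E:global}, the polynomial
\[
h=\Delta_0z^{m-1}H_n-\Gamma_sG\eta=\sum_{j\leq j_0}h_jz^j
\]
satisfies $\li(h)=0$. Write $\cL(h)=\sum u_jz^j$, so that $u_j=h_j+\Psi u_{j-1}^{(1)}$. The equalities $u_j(\theta_1)=0$ for $j\geq j_0$ show that the rational function $u_{j_0}$ vanishes at $\theta_1,\theta_2,\dots$. Hence $u_j=0$ for $j\geq j_0$.

Now $u_{j-1}(X^q)=(\theta-X)^s(u_j-h_j)$. By descending induction, every $u_j$ is a polynomial divisible by $(\theta_1-X)^{s_1}$. The coefficients of $\cL(G\eta)$ are flat at $\theta_1$ by \eqref{E:shift}, so those of $\cL(H_n)$ are as well. By \eqref{E:shift} again, $H_n$ is flat.
\end{proof}

\subsection{Fractional parts}
Let $b$ be a product of polynomials $\theta_i-X^{q^j}$, and let $u\in R_v[1/v]$. Since $R_v/(b)=A_v[X]/(b)$, the quotient $u/b$ is uniquely the sum of an element of $R_v[1/v]$ and a proper fraction $u_0/b$ with $u_0\in K_v[X]$. We call $u_0/b$ its \emph{fractional part}, and we say that it is \emph{integral} if $u_0\in A_v[X]$. Each of the following is equivalent to integrality.
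\begin{itemize}
\item[(a)] The expansion of $u_0/b$ in $X^{-1}$ has coefficients in $A_v$.
\item[(b)] For each root $\zeta$ of $v$, the negative powers of $Y=X-\zeta$ in $u/b$ have coefficients in $A_v$. Here $1/b$ is expanded in the $v$-adic completion of $A_v((Y))$.
\end{itemize}
Indeed, if $u_0\in A_v[X]$ is nonzero modulo $v$, then the reduction of $u_0/b$ is a nonzero proper fraction, and so it has a pole at a root of $v$.

Let $\{h\}$ be the series in $z$ obtained by taking the fractional part of each coefficient of $(\theta_1-X)^{-s_1}\cL(h)$. Then $\li(h)$ is the value of $(\theta_1-X)^{s_1}\{h\}$ at $\theta_1$. If $(\theta_1-X)^{s_1}$ divides $h$, then $\Psi\tau h$ has no poles and
\begin{equation}\label{E:move}
\{h\}=z\{\Psi\tau h\}.
\end{equation}

\begin{lemma}\label{L:span}
If $h\in\Mat_r(R_v[1/v])$ is flat, then $\{h\}=\{G\eta\}C$ for some $C\in\Mat_r(A_v((z))[1/v])$. Consequently $\li(h)=\li(G\eta)C$.
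\end{lemma}

\begin{proof}
Put $G_j=(\Psi\tau)^j(G\Id_r)$. For $u\in\Mat_r(R_v)$ write $u=u(x)+gu_1$. By \eqref{E:gauge} and \eqref{E:move},
\[
\{Gu\}=\{G_0\}u(x)+z\{GPu_1^{(1)}\}.
\]
Iterating, we get $\{Gu\}\in\{G_0\}\Mat_r(A_v[[z]])$. In particular $\{G\eta\}=\{G_0\}C_0$, where $C_0\in\Mat_r(A_v[[z]])$ has constant term $\eta(x)|_{z=0}$. This term has determinant $1$ by \eqref{E:unit}, so $C_0\in\GL_r(A_v[[z]])$.

Let $0\leq j<m$. By induction on $j$, the matrix $G_j$ is polynomial and flat, it is divisible by $(\theta_i-X)^{s_i}$ for $1\leq i<m-j$, and $\{G_j\}=z^{-j}\{G_0\}$. It is invertible at $\theta_{m-j}$. Subtracting from $h$ constant right multiples of $G_{m-1},\dots,G_1$ in turn, we can make it vanish at $\theta_1,\dots,\theta_{m-1}$. The result is flat, so it is divisible by $G$, and the first paragraph applies to it.
\end{proof}

\subsection{The local construction}
Suppose in this subsection that
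\begin{equation}\label{E:good}
\Phi=\diag\big((\theta-X)\Id_d,\Id_{r-d}\big)J,\qquad J\in\GL_r(A[X]).
\end{equation}
This holds with $d=1$ for a Drinfeld module with $U=\emptyset$. After a permutation of the basis it holds with $d=r-1$ for the matrix $(\theta-X)(\Phi^{\mathrm{tr}})^{-1}$, which gives the dual $L$-series. Put
\[
\Delta_1=\Gamma_n^d\Gamma_{n+1}^{r-d}\quad(q>2),\qquad \Delta_1=L_1^d\Gamma_n^d\Gamma_{n+1}^{r-d}\quad(q=2).
\]

\begin{proposition}\label{P:local}
There is a flat $h\in\Mat_r(R_v[1/v])$ such that $\{h\}$ is integral and the first nonzero coefficient of $\det\li(h)$ has valuation $\ord_v\Delta_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.} Put $\nu=\deg v$ and $Q=q^\nu$. Write $\theta=\zeta+\pi$ with $\zeta\in\FF_Q$ and $A_v=\FF_Q[[\pi]]$. Let $Y=X-\zeta$, and let $\fS=A_v[[Y]]$ be the corresponding factor of $R_v$. We take $h$ to be zero in the other factors. The points $\theta_i$ ($i\geq1$) belonging to $\fS$ are the $\theta_{\nu j}$, that is, $Y=\pi^{Q^j}$. Note that $s_{\nu j}=\lfloor n/Q^j\rfloor+1$.

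By \eqref{E:good}, $\Psi$ is an invertible matrix over each of the other factors. So over $\fS$ we have $\Psi_{[\nu]}=(\pi-Y)^{-s}\Phi_v(Y)$, where
\[
\Phi_v=\mathsf{D}J_v,\qquad\mathsf{D}=\diag\big((\pi-Y)\Id_d,\Id_{r-d}\big),\qquad J_v\in\GL_r(\fS).
\]
Put $\cB=\fS[Y^Q/\pi]$ and
\[
V_0=J_v\prod_{i=1}^{m-1}\Big(\Phi_v(0)^{i-1}\Phi_v(Y^{Q^i})\Phi_v(0)^{-i}\Big),
\]
with $i$ increasing from left to right. Since $\pi\Phi_v(0)^{-1}$ is integral, the $i$-th factor lies in $\Id_r+\pi^{-i}Y^{Q^i}\Mat_r(\fS)$. As $Q^i\geq Qi$, it lies in $\Id_r+(Y^Q/\pi)\Mat_r(\cB)$. So $V_0$ has entries in $\cB$, and $V_0(\pi),V_0(\pi^Q)\in\GL_r(A_v)$. Put $V=V_0V_0(\pi)^{-1}$.

Let $H_n^v(Y)$ be the polynomial of \S2.3 formed with $(Q,\pi,Y)$ in place of $(q,\theta,X)$. Put $\omega=\prod_{i=1}^{m-1}(1-Y^{Q^i}/\pi)^{Q^m-1}\in\cB$ and define
\[
h=\mathsf{D}V\mathsf{D}^{-1}\diag\big(\omega H^v_{n-1}\Id_d,\ H_n^v\Id_{r-d}\big).
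\]
The only division by $\pi-Y$ occurs in the lower left block of $V$, which vanishes at $Y=\pi$. Thus $h$ has entries in $\fS[1/\pi]$.

The product defining $V_0$ telescopes. With $\Omega=\prod_{i=0}^{m-1}(\pi-Y^{Q^i})$, it follows that $\Psi_{[\nu m]}^{-1}h$ is a constant matrix times
\[
\diag\Big(H_{n-1}^v\Omega^n\big(\Omega/(\pi-Y)\big)^{Q^m}\Id_d,\ H_n^v\Omega^{n+1}\Id_{r-d}\Big).
\]
So $h$ is flat, by Lemma \ref{L:ATflat} over $\FF_Q[\pi]$ with $a=n$ and $a=n+1$.

The series $\li(h)$ begins with $z^{\nu-1}\Pi_{\nu-1}L_{\nu-1}^{-s}h|_{Y=\pi^Q}$. Here $\Pi_{\nu-1}L_{\nu-1}^{-s}$ lies in $\GL_r(A_v)$, and
\[
\ord_vH_a^v(\pi^Q)=\sum_{j\geq1}\lfloor a/Q^j\rfloor=\ord_v\Gamma_{a+1}\qquad(a\geq0).
\]
So the first nonzero coefficient of $\det\li(h)$ has the valuation of $\Gamma_n^d\Gamma_{n+1}^{r-d}$. If $Q=2$, that is, if $q=2$ and $v\mid L_1$, we finally multiply the first $d$ columns of $h$ by $\pi$. In all cases the valuation is now $\ord_v\Delta_1$.

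\emph{Step 2: the coefficients of $h$.} Put $N_0=\lfloor n/(Q-1)\rfloor$ and
\[
w(i)=\max(0,\ Qi-s-N_0).
\]
Let $\fN$ be the set of series $\sum_{i\in\mathbb{Z}}c_iY^i$ with bounded coefficients in $K_v$, such that $c_i\to0$ as $i\to-\infty$ and $\ord_vc_i\geq-w(i)$ for all $i$. It is an $\fS$-module. We claim that the entries of $h$ lie in $\fN$.

Put $\cB'=\fS+(Y^{Q-1}/\pi)\cB$. This is a $\cB$-module containing $\cB$. The operator $u\mapsto(u-u(\pi))/(Y-\pi)$ maps $\fS$ and $Y^Q/\pi$ into $\cB'$, so by the product rule it maps $\cB$ into $\cB'$. Hence the first $d$ columns of $h$ have entries in $H_{n-1}^v\cB'$, and the others have entries in $H_n^v\cB$. We must therefore estimate
\[
H^v_{n-\epsilon}\cdot\pi^{-j}Y^{Qj-\epsilon},\qquad\epsilon\in\{0,1\},\quad j\geq1.
\]
Let $cY^i$ be a nonzero term of $H^v_{n-\epsilon}$, and put $\beta=1+\lfloor(n-\epsilon-(Q-1)i)/Q\rfloor$. By Lemma \ref{L:div}, $\beta\geq1$ and $\ord_vc\geq\beta-1$. For $j<\beta$ the product is integral. For $j\geq\beta$ it suffices to have $w(i+Qj-\epsilon)\geq j-\beta+1$. From $n\leq(Q-1)i+Q\beta-1+\epsilon$ we obtain
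\[
w(i+Qj-\epsilon)\geq Q^2(j-\beta)+\gamma,
\]
where
\[
\gamma=(Q^2-Q)\beta-(Q+1)\epsilon-\Big\lfloor\frac{Q\beta-1+\epsilon}{Q-1}\Big\rfloor.
\]
This is nondecreasing in $\beta$. At $\beta=1$ it equals $Q^2-Q-1\geq1$ if $\epsilon=0$, and $Q^2-2Q-2\geq1$ if $\epsilon=1$ and $Q\geq3$. If $\epsilon=1$ and $Q=2$, then $\gamma\geq-3$, so
\[
w(i+Qj-\epsilon)\geq\max(0,4(j-\beta)-3)\geq j-\beta.
\]
The extra factor $\pi$ from Step 1 makes up the difference. This proves the claim.

\emph{Step 3: integrality.} The module $\fN$ is stable under $u\mapsto(\pi-Y)^{-s}u(Y^Q)$. Indeed, $Y^i$ is sent to an $\FF_p$-linear combination of the terms $\pi^lY^{Qi-s-l}$ with $l\geq0$. Since $w(i')\geq\max(0,i'-N_0)$ for all $i'$, we have $l+w(Qi-s-l)\geq w(i)$. So $(\Psi\tau)^{\nu a}h$ has entries in $\fN$ for all $a\geq0$.

Let $0\leq j<\nu$. Then $(\Psi\tau)^{\nu a+j}h$ is supported on the factor of $R_v$ at $\zeta^{q^{-j}}$. Let $Y$ now denote the coordinate of that factor. The entries are $A_v[[Y]]$-linear combinations of series $u(Y^{q^j})$ with $u\in\fN$. In these series the negative powers have integral coefficients.

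If $j<\nu-1$, then $\theta_1-X$ is a unit in this factor, so condition (b) holds. If $j=\nu-1$, then $\theta_1-X=\pi^q-Y$. After multiplication by $(\pi^q-Y)^{-s_1}$, a term $c_iY^i$ of $u$ contributes integer multiples of
\[
c_i\pi^{ql}Y^{iQ/q-s_1-l},\qquad l\geq0.
\]
If the exponent of $Y$ is negative, then $ql\geq Qi-q(s_1-1)\geq Qi-n$, and so $ql\geq w(i)$. Thus (b) holds here too, and $\{h\}$ is integral.
\end{proof}

\section{The proofs of the main results}
\subsection{Proof of Theorem \ref{T:1}}
By \eqref{E:LM}, Theorem \ref{T:1} is a special case of the following result.

\begin{theorem}\label{T:general}
Let $\Phi\in\Mat_r(A[X])$ satisfy \eqref{E:inv}, and let $n\geq1$. Take either $\Delta=\Gamma_{n+1}^r\det\Pi_{m-1}$ or, if \eqref{E:good} holds, $\Delta=\Delta_1$. Then
\[
\Delta\cdot L(\Phi,n+1;1)=\det\Big(\sum_j\Li_{n+1}(\theta^{qj})B_j\Big)
\]
for finitely many $B_j\in\Mat_r(A)$ with $j$ satisfying \eqref{E:small}. If \eqref{E:deg} holds, one can take $0\leq j\leq n/q$.
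\end{theorem}

\begin{proof}
For every prime $v$ there is a flat matrix $h_v$ such that $\{h_v\}$ is integral and the first nonzero coefficient of $\det\li(h_v)$ has valuation $\ord_v\Delta$. For $\Delta=\Delta_1$ this is Proposition \ref{P:local}. In the other case take $h_v=\Phi_{[m-1]}H_n$. Its entries lie in $A[X]$, and its value at $\theta_1$ is $\Gamma_{n+1}\Pi_{m-1}$. It is flat by Lemma \ref{L:ATflat}, because $s_i\leq q^{m-1}$ for $i\geq1$.

Put $f=\{G\eta\}$. This series does not depend on $v$, and we expand it in $X^{-1}$. By \eqref{E:gauge} we have $\cL(G\eta)=\cL(G\xi)-GgF$, where $G\xi$ is small. So the degree of the coefficient of $z^i$ in $\cL(G\eta)$ tends to $-\infty$. Hence
\[
f=(\theta_1-X)^{-s_1}\cL(G\eta)-u=\sum_{j\geq1}f_jX^{-j}
\]
with $u\in\Mat_r(A[X,z])$ and $f_j\in\Mat_r(A[z])$. We regard $f$ as the matrix with $r$ columns obtained by stacking the $f_j$. It has rank $r$ by \eqref{E:global}.

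By Lemma \ref{L:span} and \eqref{E:global}, $\{h_v\}=fC_v$ for a matrix $C_v$ over $A_v((z))[1/v]$ with
\[
\det\li(h_v)=z^{r(m-1)}\Delta_0L(\Phi,s;z)\det C_v.
\]
Since $L(\Phi,s;0)=1$, one coefficient of $\det C_v$ has valuation $\ord_v(\Delta/\Delta_0)$. So the Gauss valuation of $\det C_v$ is at most $\ord_v(\Delta/\Delta_0)$. The minors of $fC_v$ are integral, and the Gauss valuation on $A_v((z))[1/v]$ is additive on products. It follows that $\Delta/\Delta_0$ times any $r\times r$ minor of $f$ is integral at $v$.

This holds for all $v$. By Lemma \ref{L:minors}(i), there is $C\in\GL_r(K(z))$ with $\det C=\Delta/\Delta_0$ such that every $f_jC$ lies in $\Mat_r(A[z])$. Consider the operator
\[
\delta=(1-z\Psi\tau)(\theta_1-X)^{s_1}=(\theta_1-X)^{s_1}-z(\theta-X)^{q-1-n_0}\Phi\tau.
\]
We have $\delta f=G\eta-\delta u$, and $\li\circ\,\delta$ vanishes on Laurent polynomials. Thus $h=\delta(fC)=(\delta f)C$ is a polynomial in $X$ with coefficients in $\Mat_r(A[z])$, and
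\[
\det\li(h)=\det\big(\li(G\eta)C\big)=z^{r(m-1)}\Delta\cdot L(\Phi,s;z).
\]

If \eqref{E:deg} holds, then $\deg h\leq\max(s_1-1,\deg\Phi-1-n_0)=\lfloor n/q\rfloor$, and $h$ is small. In general, replace $h$ by $h-\delta(\sum_{j\leq N}f_jCX^{-j})$. This does not change $\li(h)$, and the new Laurent polynomial is small for large $N$. Now put $z=1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:3}(i)}
Apply Proposition \ref{P:det} with the data $(P,x,e,k)$ replaced by
\[
\big((\theta-X)^{q-1-n_0}\Phi,\ \theta_1,\ s_1,\ 1\big).
\]
Its degree hypothesis is then \eqref{E:deg}, its Euler product is $L(\Phi,s;z)$, and its operators $\cA$ and $\Lambda$ are $\delta$ and $\cL$.

Identify $\cJ$ with the space of polynomial vectors of degree less than $s_1$. The map sending $f\in E_{1,s_1}$ to the polynomial part $[\delta f]_+$ is triangular with determinant $\pm1$. Moreover $\cL([\delta f]_{\leq-1})=-\cL([\delta f]_+)$ in $\cJ[[z]]$. Therefore
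\[
L(\Phi,s;z)=\det(\cL\mid\cJ[[z]]).
\]
As $n<q^2$, we have $s_1\leq q$, so functions of $X^q$ are constant in $\cJ$. Hence $\cL-1=z\Psi\tau\cL$ takes values in $W[[z]]$, where $W\subset\cJ$ is the image of $\Psi K_\infty^r$. The columns of $T$ are a basis of $W$, and the coordinates in this basis are given by evaluation at $\theta_1$. So $L(\Phi,s;z)=\det\li(T)$. Since $T$ is small, we may put $z=1$. For $n<q$ we have $T=\Id_r$. \qed

\begin{remark}\label{R:Gez}
Let $\phi_\theta=\theta+a\tau+b\tau^2$ with $a\in\FF_q$ and $b\in\FF_q^\times$. The sequences $\gamma_i$ and $F_i$ of \cite{Gez} both satisfy $(\theta-\theta_i)y_i=ay_{i-1}+by_{i-2}$, with initial values $(1,a/L_1)$ and $(0,1/L_1)$ respectively. With $S=\left(\begin{smallmatrix}0&1\\1&-a/b\end{smallmatrix}\right)$ we have $S\Phi S^{-1}=\Phi^{\mathrm{tr}}$, and induction gives
\[
S\Pi_iS^{-1}=(-b)^{-i}L_i\begin{pmatrix}bF_{i-1}&-bF_i\\-\gamma_{i-1}&\gamma_i\end{pmatrix}\qquad(i\geq1).
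\]
So $\det\Li_{n+1}(1)$ is the right hand side of \cite[Thm.~1.1]{Gez}.
\end{remark}

\subsection{Proof of Theorem \ref{T:3}(ii)}
Now $r\geq2$ and $\Phi=\diag(\theta-X,1,\dots,1)J$ with $J\in\GL_r(\FF_q)$. For $n\leq q-1$, formula \eqref{E:simple} follows from part (i).

Let $(n,r,a_1)=(q,2,0)$, and let $\be_1,\be_2$ be the standard basis. Then $T=\diag(1,1+y)$ with $y=(X-\theta_1)/L_1$. Since $y(\theta_1)=0$,
\[
\li(y\be_2)=z\li(\Psi\tau(y\be_2))=-\frac{z}{a_2L_1}\li(\be_1).
\]
Hence $\det\li(T)=\det\li(\Id_2)$, and \eqref{E:simple} holds.

For the converse, note that both sides of \eqref{E:simple} are nonzero, as $|\Li_{n+1}(1)-\Id_r|<1$. Suppose that $n\geq q$ and that their quotient lies in $\oK$. We show that $(n,r,a_1)=(q,2,0)$.

\emph{Step 1: a $t$-module.} Put $\Theta=(t-\theta)^s\Phi_\phi^{-1}$. For polynomials in $t$, the twist $u^{(i)}$ raises the coefficients to the power $q^i$. Let $\cE$ be the $t$-module over $K$ whose dual $t$-motive is $\oK[t]^r$ with $\sigma u=\Theta u^{(-1)}$. Thus
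\[
\cE(\oK)=\oK[t]^r/\{\Theta u-u^{(1)}\},\qquad \Lie\cE(\oK)=\oK[t]^r/\Theta\oK[t]^r.
\]
The dual $t$-motive of $\phi$ is given in the same way by $\Phi_\phi^{\mathrm{tr}}$, whose determinant lies in $\FF_q^\times(t-\theta)$. So over $\oK$, the dual $t$-motive of $\cE$ is the $(r-1)$-st exterior power of that of $\phi$, tensored with the $n$-th Carlitz power.

Let $\cK$ be the fraction field of $\End(\cE)$. For $y\in\Lie\cE$, let $\bar y$ be its value at $t=\theta$. We use the following theorem of Gezmi\c{s} and Namoijam \cite[Thm.~1.1(ii)]{GN1}: \emph{if $y_1,\dots,y_l$ are linearly independent over $\cK$ and $\Exp_\cE(y_i)\in\cE(\oK)$ for all $i$, then the $rl$ coordinates of $\bar y_1,\dots,\bar y_l$ are algebraically independent over $\oK$.}

For $u\in K[t]^r$ consider
\[
\Log(u)=\sum_{i\geq0}(\Theta^{(1)})^{-1}\cdots(\Theta^{(i)})^{-1}u^{(i)}\bmod\Theta.
\]
As a formal series in the coefficients of $u$, it is $\FF_q[t]$-linear, has the identity as its linear term, and kills $\Theta u-u^{(1)}$. So it is the logarithm series of $\cE$ applied to the class of $u$ (compare \cite[\S2]{ANT}). Since $\Exp_\cE$ is entire, $\Exp_\cE(\Log(u))$ is the class of $u$ whenever the series converges.

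The substitution $(\theta,t)\mapsto(X,\theta)$ extends by Taylor expansion to a topological isomorphism $K_\infty[t]/(t-\theta)^s\to K_\infty[X]/(X-\theta)^s$. Followed by multiplication by $\Psi$, it identifies $\Lie\cE(K_\infty)$ with
\[
\Psi K_\infty[[X-\theta]]^r\big/K_\infty[[X-\theta]]^r,
\]
where $t$ acts as the scalar $\theta$. Let $h$ be a small vector over $A$, and let $u$ correspond to $h^{(1)}$. Then $\Log(u)$ converges. It corresponds to the polar part $y(h)$ of $\sum_{i\geq1}(\Psi\tau)^ih$ at $X=\theta$, and $\overline{y(h)}=\li(h)|_{z=1}$.

Let $y_1,\dots,y_r$ be obtained in this way from the columns of $G\xi|_{z=1}$, and $w_1,\dots,w_r$ from those of $\Id_r$. By \eqref{E:global} and our assumption,
\begin{equation}\label{E:rel}
\det(\bar y_1,\dots,\bar y_r)=c\det(\bar w_1,\dots,\bar w_r)\neq0\quad\text{for some }c\in\oK.
\end{equation}
Let $\mathcal{W}$ be the space of polar parts at $\theta$ of the vectors in $\Psi_{[m]}K_\infty^r$. By \eqref{E:gauge}, $(\Psi\tau)^i(G\xi)$ is regular at $\theta$ for $i<m$. For $i\geq m$ it is $\Psi_{[m]}$ times a function of $X^{q^m}$ regular at $\theta$, and $q^m\geq s$. Hence all $y_j\in\mathcal{W}$.

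\emph{Step 2: all $w_j$ lie in $\mathcal{W}$.} Suppose that $w_j$ is not in the $\cK$-span of the $y_i$. Choose a basis of that span among the $y_i$, and extend it by $w_j$ and other $w_i$ to a basis of the span of all $2r$ vectors. The field $\cK$ acts on values at $t=\theta$ through matrices over $\oK$. By the quoted theorem, \eqref{E:rel} is then a polynomial identity in the values of the basis vectors. Substituting $\bar w_j=0$ leaves its left side unchanged and kills its right side, which is a contradiction.

So each $w_j$ is uniquely a $\cK$-linear combination of the chosen $y_i$. All these vectors are defined over $K_\infty$, so the coefficients are fixed by $\mathrm{Aut}(\overline{K_\infty}/K_\infty)$. We claim that they lie in $\FF_q(t)$, which gives $w_j\in\mathcal{W}$.

The endomorphisms of $\cE$ are the maps $u\mapsto B^{(1)}u$ with $B\in\Mat_r(\oK[t])$ and $B\Phi_\phi=\Phi_\phi B^{(1)}$. They correspond, compatibly with the Galois action, to the endomorphisms of $\phi$, and these have separable coefficients. So it suffices to show that every endomorphism $\rho$ of $\phi$ over $K_\infty$ lies in $\phi(A)$.

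By the Newton polygon, $\phi_\theta(Z)/Z$ is irreducible over $K_\infty$, and a root $\beta$ generates a totally and tamely ramified extension. Such an extension has at most $q-1$ automorphisms, so the roots of $\phi_\theta$ in it are the elements of $\FF_q\beta$. Hence $\rho(\beta)=c_0\beta$ with $c_0\in\FF_q$, and by irreducibility $\rho-c_0$ kills all roots of $\phi_\theta$. So $\rho-c_0=\rho'\phi_\theta$ for an endomorphism $\rho'$ over $K_\infty$. Induction on the degree proves the claim.

\emph{Step 3: conclusion.} Since $n\geq q$, we have $m\geq2$. Step 2 therefore says that $\Psi(\Id_r+\Psi^{(1)}Z)$ is regular at $\theta$, for some matrix $Z$ of power series in $(X-\theta)^{q^2}$. Equivalently,
\begin{equation}\label{E:cong}
\Phi\cdot(\Id_r+\Psi^{(1)}Z)\equiv0\pmod{(X-\theta)^{n+1}}.
\end{equation}
As $(\theta-X)\Phi^{-1}$ is polynomial, $\Id_r+\Psi^{(1)}Z$ is divisible by $(X-\theta)^n$. In particular $Z(\theta)=-\Psi(\theta_1)^{-1}$, and so
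\[
\Id_r+\Psi^{(1)}Z\equiv-\frac{(X-\theta)^q}{L_1}\diag(n,n+1,\dots,n+1)\pmod{(X-\theta)^{q+1}}.
\]
The diagonal matrix is nonzero because $r\geq2$. Hence $n=q$. Then \eqref{E:cong} gives $\Phi(\theta)\diag(0,1,\dots,1)=0$, so all columns of $\Phi(\theta)$ other than the first vanish. From the shape of $\Phi_\phi$, this happens only if $r=2$ and $a_1=0$. \qed

\end{document}
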